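\documentclass[notitlepage,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{df}{Definition}[section]

\title{\Large\textbf{Escobar's Riemann mapping theorem by the maximum principle:\\
locally conformally flat manifolds with umbilic boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof that a compact locally conformally flat manifold of dimension $n\ge 3$ with umbilic boundary is conformal to a scalar flat manifold whose boundary has constant mean curvature, under the necessary condition that its Sobolev quotient be finite. Neither a positive mass theorem nor the topological argument of Bahri and Coron is assumed. The sign on which the problem depends comes from one integration by parts for harmonic functions and from looking at a minimum point.
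\end{abstract}

\section{Introduction}

Let $(M^n,g)$, $n\ge3$, be a smooth compact connected Riemannian manifold with nonempty boundary. As a substitute for the Riemann mapping theorem, J.~F.~Escobar \cite{E1} proposed to look in the conformal class of $g$ for a metric which, like that of the Euclidean ball, is scalar flat and gives the boundary constant mean curvature. Write $R_g$ for the scalar curvature, $h_g$ for the mean curvature and $\nu$ for the outer normal, and set
$$
L_g=-\Delta_g+\frac{n-2}{4(n-1)}R_g,\qquad B_g=\partial_\nu+\frac{n-2}{2}h_g,\qquad q=\frac{2(n-1)}{n-2}.
$$
The metric $u^{4/(n-2)}g$ has the required properties exactly when, for some constant $\kappa$,
\begin{equation}\tag{$P$}
\begin{cases}
L_gu=0,\quad u>0 & \mbox{on } M,\\
B_gu=\kappa\,u^{q-1} & \mbox{on } \partial M.
\end{cases}
\end{equation}
We denote the norm of $L^s(\partial M)$ by $\|\cdot\|_s$. The energy and the Sobolev quotient attached to $(P)$ are
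$$
E(u)=\int_M\Big(|\nabla u|^2+\frac{n-2}{4(n-1)}R_gu^2\Big)dv_g+\frac{n-2}{2}\int_{\partial M}h_gu^2\,d\sigma_g,
$$
$$
Q=Q(M,\partial M)=\inf\{E(u):\ u\in H^1(M),\ \|u\|_q=1\}.
$$
For the ball, $Q$ equals $S=\frac{n-2}{2}\,\omega^{1/(n-1)}$, where $\omega$ is the volume of the unit sphere $S^{n-1}$. Let $\mu_1$ be the first Dirichlet eigenvalue of $L_g$. Both $Q$ and the sign of $\mu_1$ are conformal invariants.

\begin{df}
A {\bf conformal chart} is a chart in which $g=\rho^{4/(n-2)}|dx|^2$ with $\rho$ smooth and positive. A manifold is {\bf locally conformally flat} if each of its points, boundary points included, lies in such a chart. Its boundary is {\bf umbilic} if the second fundamental form is everywhere proportional to the induced metric.
\end{df}

The first general existence result is the following.

\begin{thm}[Escobar \cite{E1,Ea,E2}]
Let $Q>-\infty$. Then $(P)$ is solvable when $n=3$; when $n=4,5$ and $\partial M$ is umbilic; and when $n\ge6$ and either $\partial M$ is not umbilic or $M$ is locally conformally flat.
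\end{thm}

Two approaches are known in the locally conformally flat case with umbilic boundary. Escobar follows Aubin \cite{Au} and Schoen \cite{Sc}: he deduces $Q<S$ from a positive mass theorem, which says that the regular part of a Green's function is positive. The difficulty then lies in that theorem. Schoen and Yau obtained it from minimal surfaces \cite{SY1} and from an analysis at infinity of the universal cover \cite{SY2}; see \cite{BH,BW} for recent work on the general statement. Short proofs exist under additional hypotheses. Ammann and Humbert \cite{AH} simplify Witten's argument on spin manifolds, Raulot \cite{Ra} extends this to manifolds with boundary, and Jammes \cite{Ja} uses differential forms in even dimensions.

The second approach is that of Ould Ahmedou \cite{OA}. It avoids the mass, at the price of a description of the Palais--Smale sequences, estimates for sums of arbitrarily many bubbles, and the homological argument of Bahri and Coron \cite{BC}. Mayer and Ndiaye \cite{MN} later carried this method beyond the conformally flat case.

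Our purpose is to give an elementary proof of the main theorem of \cite{OA}, the same in all dimensions and with no topological hypothesis.

\begin{thm}\label{t:main}
Let $(M^n,g)$, $n\ge3$, be compact, connected and locally conformally flat, with nonempty umbilic boundary. Then $(P)$ has a smooth solution if and only if $Q>-\infty$, and this holds if and only if $\mu_1>0$.
\end{thm}

The finiteness of $Q$ is not displayed in the statement of \cite{OA}. It is automatic for the manifolds of positive type, to which the proof there is devoted, but it cannot be omitted in general (compare \cite{Ea}). For example, let $Y^{n-1}$ be a closed hyperbolic manifold. The product $[0,\ell]\times Y$ is locally conformally flat with totally geodesic boundary, and $\mu_1=\pi^2/\ell^2-(n-2)^2/4$ is negative for large $\ell$. Thus Theorem \ref{t:main} covers every case in which a solution exists. The proof also recovers Escobar's description of the solution.

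\begin{thm}\label{t:min}
For $M$ as in Theorem \ref{t:main} with $Q>-\infty$, the solution can be taken to be a minimizer for $Q$, with $\kappa=Q$. Moreover $Q<S$ unless $M$ is conformal to the ball.
\end{thm}

The idea is as follows. On the universal cover of the double of $M$, consider the Robin function, that is, the regular part of the Green's function on the diagonal. The divergence theorem shows that its expression in every conformal chart is superharmonic. Since the Robin function is invariant under the deck group, it has a minimum, and positive scalar curvature forces this minimum to be nonnegative. Because the pole is allowed to move, no information about the cover at infinity is required.

Several ingredients are borrowed. The doubling and the criterion $Q<S$ come from Escobar \cite{E1,E3}. Comparing a manifold with its universal cover through Green's functions is the idea of Schoen and Yau \cite{SY2}, and the statement of Proposition \ref{p:mass} is their theorem. Superharmonicity of Robin functions is a known phenomenon for domains spread over Euclidean space: see Suita's formula in dimension two \cite{Su} and the variation formulas of Yamaguchi \cite{Ya} and Levenberg and Yamaguchi \cite{LY}. Lemma \ref{l:key} is a version for domains spread over the sphere. Its proof is a flat Bochner identity for a field with singularity $x/|x|^n$, in the spirit of \cite{AH,Ja}. Our test function is essentially a single ``almost solution'' of \cite{OA}, estimated by duality as is done in \cite{HY} for the $Q$-curvature. What is new, to our knowledge, is the use of superharmonicity at a minimum point to obtain the sign of the mass.

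Section 2 introduces the double and the Robin functions. Section 3 contains the usual variational facts, with proofs. The main step is in Section 4. In Section 5 we estimate the test function, and in Section 6 we conclude. The classical results used without proof are stated in the Appendix.

\section{Construction of the double and of the Robin functions}

We use the following transformation laws. If $\tilde g=\rho^{4/(n-2)}g$, then
\begin{equation}\label{e:conf}
L_g(\rho u)=\rho^{\frac{n+2}{n-2}}L_{\tilde g}u,\qquad E_g(\rho u)=E_{\tilde g}(u),\qquad \|\rho u\|_{q,g}=\|u\|_{q,\tilde g},
\end{equation}
and the Green's functions are related by $G_g(x,y)=\rho(x)\rho(y)G_{\tilde g}(x,y)$. In particular we are free to change $g$ within its conformal class.

From now on $M$ is as in Theorem \ref{t:main}. Let $N$ be obtained by gluing two copies of $M$ along $\partial M$, and let $\tau:N\to N$ exchange the copies.

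\begin{lem}\label{l:double}
There are a smooth structure on $N$ and a smooth, $\tau$-invariant, locally conformally flat metric on $N$ whose restriction to $M$ is conformal to $g$, with the following properties.
\begin{description}
\item(i) Each point of $\partial M$ is the origin of a conformal chart of $N$ in which $M=\{x_n\ge0\}$ and $\tau(x',x_n)=(x',-x_n)$.
\item(ii) If $Q>0$, the metric can be chosen with positive scalar curvature.
\item(iii) If $N$ is simply connected, then $M$ is conformal to the ball.
\end{description}
\end{lem}

\begin{pf}
Umbilicity is conformally invariant. Hence, in a conformal chart, $\partial M$ is locally a piece of a sphere or of a hyperplane. Composing with M\"obius maps, we get conformal charts onto half-balls of $\{x_n\ge0\}$, centered at the points of $\partial M$. By Liouville's theorem, the transition between two of them is a M\"obius map near each boundary point. This map preserves $\{x_n=0\}\cup\{\infty\}$, so it commutes with the reflection in that hyperplane. The doubled charts, together with the interior conformal charts of the two copies, therefore form an atlas of $N$ with locally M\"obius transitions, and (i) holds. To get the metric, patch the Euclidean metrics of these charts by a partition of unity and average under $\tau$.

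We call this metric $g$ again. Being the fixed set of an isometry, $\partial M$ is totally geodesic, so $h_g=0$.

Let $\psi>0$ be a first eigenfunction of $L_g$ on $N$, with eigenvalue $\Lambda$. It is $\tau$-invariant because $\Lambda$ is simple. If $Q>0$, then $\Lambda\int_N\psi^2=2E(\psi)>0$, and by (\ref{e:conf}) the metric $\psi^{4/(n-2)}g$ has positive scalar curvature. This proves (ii).

If $N$ is simply connected, a chart as in (i) extends to a conformal local diffeomorphism $\Phi:N\to S^n=\R^n\cup\{\infty\}$ (Lemma \ref{a:conf}). As $N$ is compact, $\Phi$ is a covering, hence a diffeomorphism. The M\"obius map $\Phi\tau\Phi^{-1}$ agrees with the reflection near $0$, hence everywhere. So $\Phi$ maps $\partial M$ onto an equator and $M$ onto a hemisphere, which proves (iii).
\end{pf}

In the rest of this section and in Section 4, $(N,g)$ can be any closed connected locally conformally flat manifold of dimension $n\ge3$ which has $R_g>0$ and is not simply connected. Let $\pi:X\to N$ be its universal cover, with the lifted metric. By a \emph{domain} we mean a connected, relatively compact open set $\Omega\subset X$ with smooth boundary. We allow $\Omega=X$ if $X$ is compact.

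Let $G_N$ be the Green's function of $L_g$ on $N$, and $G_\Omega$ the Dirichlet Green's function of a domain. Put
$$
\Gamma(x)=\frac{|x|^{2-n}}{(n-2)\,\omega}.
$$
If $G$ is one of these Green's functions, then in a conformal chart
\begin{equation}\label{e:H}
\rho(x)\rho(y)\,G(x,y)=\Gamma(x-y)+H(x,y),
\end{equation}
where $\Delta_xH=\Delta_yH=0$ in the sense of distributions. Here and below, $\Delta$ is the Euclidean Laplacian. In particular $H$ is a smooth harmonic function of its $2n$ variables.

\begin{df}
The {\bf Robin function} of $G$ is
$$
m(x)=\frac{H(x,x)}{\rho(x)^2}=\lim_{y\to x}\Big(G(x,y)-\frac{\Gamma(x-y)}{\rho(x)\rho(y)}\Big).
$$
\end{df}

A M\"obius map $T$ with dilation factor $|T'|$ satisfies $|Tx-Ty|^2=|T'(x)|\,|T'(y)|\,|x-y|^2$. So the subtracted term is independent of the chart for $y$ near $x$, and $m$ is globally defined. We write $H_N,m_N$ and $H_\Omega,m_\Omega$ in the two cases, and we set
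$$
m_X(x)=\sup\{m_\Omega(x):\ \Omega\mbox{ a domain containing }x\},\qquad x\in X.
$$

\begin{lem}\label{l:cover}
\begin{description}
\item(i) The function $m_X$ is smooth and invariant under deck transformations. For each increasing sequence of domains $\Omega_k$ with union $X$, we have $m_{\Omega_k}\to m_X$ in $C^\infty_{loc}$.
\item(ii) $m_N(\pi y)>m_X(y)$ for all $y\in X$.
\end{description}
\end{lem}

\begin{pf}
Let $y\ne y'$ be points of a domain $\Omega$ with $\pi y=\pi y'$, and let
$$
w(x)=G_N(\pi x,\pi y)-G_\Omega(x,y)-G_\Omega(x,y').
$$
The poles at $y$ and $y'$ cancel. Thus $L_gw=0$ in $\Omega$, except at the other lifts of $\pi y$, where $w$ tends to $+\infty$. Also $w>0$ on $\partial\Omega$. Since $R_g>0$, the function $w$ cannot have a negative minimum, and so
\begin{equation}\label{e:comp}
G_\Omega(x,y)+G_\Omega(x,y')\le G_N(\pi x,\pi y).
\end{equation}
The same argument without $y'$ gives $G_\Omega(x,y)\le G_N(\pi x,\pi y)$ for all $y\in\Omega$.

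On a small chart of $X$, the harmonic functions $H_{\Omega_k}$ are defined for large $k$, increase with $k$, and are bounded above by $H_N$. By Harnack's theorem they converge in $C^\infty_{loc}$. Every domain lies in some $\Omega_k$, so the limit of $m_{\Omega_k}$ is $m_X$. Deck transformations are isometries and permute the domains, so they preserve $m_X$. This proves (i).

Given $y$, choose $y'\ne y$ with $\pi y'=\pi y$. Letting $x\to y$ in (\ref{e:comp}), we get for large $k$
$$
m_N(\pi y)\ge m_{\Omega_k}(y)+G_{\Omega_k}(y,y').
$$
The last term is positive and nondecreasing in $k$, and (ii) follows.
\end{pf}

\section{Some standard variational facts}

The two lemmas of this section are known \cite{E1,Ea}; we prove them for completeness. We use a metric given by Lemma \ref{l:double}, so that $h_g=0$.

\begin{lem}\label{l:nec}
If $\mu_1\le0$, then $(P)$ has no solution and $Q=-\infty$.
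\end{lem}

\begin{pf}
Let $\phi$ be a first Dirichlet eigenfunction, positive in the interior. By Hopf's lemma $\partial_\nu\phi<0$ on $\partial M$. For any smooth $u>0$, Green's formula gives
$$
\int_M\phi\,L_gu\,dv_g=\mu_1\int_Mu\phi\,dv_g+\int_{\partial M}u\,\partial_\nu\phi\,d\sigma_g<0 .
$$
So $L_gu\not\equiv0$. Taking $u=1$, we also see that
$$
E(1+t\phi)=E(1)+2t\int_M\phi\,L_g1\,dv_g+t^2\mu_1\int_M\phi^2\,dv_g\to-\infty\quad\mbox{as } t\to+\infty,
$$
while the trace of $1+t\phi$ stays fixed.
\end{pf}

\begin{lem}\label{l:min}
If $\mu_1>0$, then $Q>-\infty$. If in addition $Q<S$, then $Q$ is attained by a smooth solution of $(P)$ with $\kappa=Q$.
\end{lem}

\begin{pf}
Take $u_k\ge0$ with $\|u_k\|_q=1$ and $E(u_k)\to Q$. Suppose that $\|u_k\|_{L^2(M)}\to\infty$ along a subsequence. Then $u_k/\|u_k\|_{L^2(M)}$ is bounded in $H^1$, and a weak limit $v$ has zero trace, $\|v\|_{L^2(M)}=1$ and $E(v)\le0$. This contradicts $\mu_1>0$. Hence $u_k$ is bounded in $L^2(M)$, and then in $H^1(M)$. In particular $Q$ is finite.

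Passing to a subsequence, $u_k\to u$ weakly in $H^1(M)$, strongly in $L^2(M)$, and almost everywhere on $\partial M$. Put $v_k=u_k-u$ and $t=\|u\|_q^q\in[0,1]$. By weak convergence and Lemma \ref{a:bl},
\begin{equation}\label{e:split}
E(v_k)\to Q-E(u),\qquad \|v_k\|_q^q\to1-t .
\end{equation}

Choose finitely many smooth functions $\chi_j$ with $\sum\chi_j^2=1$, each supported either in a chart as in Lemma \ref{l:double}(i) or away from $\partial M$. We have $S\|\chi_jv_k\|_q^2\le E(\chi_jv_k)$, by (\ref{e:conf}) and Lemma \ref{a:trace} in the first case and by $\mu_1>0$ in the second. The triangle inequality in $L^{q/2}(\partial M)$ now gives
$$
S\|v_k\|_q^2\le\sum_jE(\chi_jv_k)=E(v_k)+\int_M\sum_j|\nabla\chi_j|^2\,v_k^2\,dv_g=E(v_k)+o(1).
$$
Moreover $E(u)\ge Qt^{2/q}$; when $t=0$ this again uses $\mu_1>0$. With (\ref{e:split}), and since $2/q<1$,
$$
S(1-t)^{2/q}\le Q-E(u)\le Q\,(1-t^{2/q})\le\max(Q,0)\,(1-t)^{2/q}.
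$$
If $Q<S$, this forces $t=1$ and $E(u)=Q$. So $u\ge0$ is a minimizer, and it solves $L_gu=0$, $B_gu=Qu^{q-1}$ weakly. By Lemma \ref{a:reg} it is smooth and positive.
\end{pf}

\section{The sign of the Robin function}

We return to the universal cover $X$ of $N$. The next lemma is the heart of the proof.

\begin{lem}\label{l:key}
In every conformal chart of $X$ we have $\Delta(\rho^2m_X)\le0$.
\end{lem}

\begin{pf}
We may assume the chart is connected, and we prove the inequality at a point $p$, which we translate to the origin. Extend the chart to a conformal local diffeomorphism $\Phi:X\to\R^n\cup\{\infty\}$, not assumed to be injective. The set $Z=\Phi^{-1}(\infty)$ is closed and discrete. On $X\setminus Z$ the components of $\Phi$ are local coordinates. So the derivatives $\partial_i$, the flat metric $|dx|^2$, and the function $\rho$ with $g=\rho^{4/(n-2)}|dx|^2$ are defined on all of $X\setminus Z$. We compute in this flat metric.

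We can exhaust $X$ by domains $\Omega\ni p$ with $\partial\Omega\cap Z=\emptyset$: take components of sublevel sets of a smooth proper function $X\to[0,\infty)$, at regular values not attained on the countable set $Z$. By Lemma \ref{l:cover}(i) it suffices to prove that $\Delta(\rho^2m_\Omega)(p)\le0$ for such a domain. Define
$$
V_i(x)=\frac{\partial}{\partial y_i}\Big|_{y=p}\big[\rho(x)\rho(y)\,G_\Omega(x,y)\big],\qquad i=1,\dots,n .
$$
These functions are smooth and harmonic on $\ov\Omega\setminus(Z\cup\{p\})$, and they vanish on $\partial\Omega$. Set
$$
D=\sum_i\partial_iV_i,\qquad F_{ij}=\partial_iV_j-\partial_jV_i,\qquad W_i=D\,V_i+\sum_jF_{ij}V_j .
$$
Since $\sum_i\partial_iF_{ij}=\Delta V_j-\partial_jD=-\partial_jD$, we have
\begin{equation}\label{e:div}
\sum_i\partial_iW_i=D^2+\frac12\sum_{i,j}F_{ij}^2\ \ge\ 0 .
\end{equation}
We integrate (\ref{e:div}) over $\Omega$, after removing the neighborhood $\{|x|<r\}$ of $p$ and a neighborhood $\{|x|>1/r\}$ of each of the finitely many points of $Z\cap\Omega$. There are three kinds of boundary terms.

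\smallskip
\emph{On $\partial\Omega$.} Here $V=0$, so $W=0$.

\smallskip
\emph{Near a point of $Z\cap\Omega$.} The functions $V_i/\rho$ are smooth across this point. Since $x/|x|^2$ is a conformal chart there, $\rho$ is $|x|^{2-n}$ times a smooth function of $x/|x|^2$. Hence $V=O(|x|^{2-n})$, $\nabla V=O(|x|^{1-n})$ and $W=O(|x|^{3-2n})$. The flux through $\{|x|=1/r\}$ is $O(r^{n-2})$, which tends to $0$ with $r$.

\smallskip
\emph{Near $p$.} By (\ref{e:H}),
$$
V_i(x)=\frac{x_i}{\omega|x|^n}+\frac{\partial H_\Omega}{\partial y_i}(x,0).
$$
The field $x/|x|^n$ is the gradient of a harmonic function away from $0$, so it contributes nothing to $D$ or $F_{ij}$. These functions therefore extend smoothly across $p$. Since $H_\Omega$ is harmonic in each variable and $\rho^2m_\Omega=H_\Omega(x,x)$,
\begin{equation}\label{e:Dp}
D(p)=\sum_i\frac{\partial^2H_\Omega}{\partial x_i\partial y_i}(0,0)=\frac12\,\Delta(\rho^2m_\Omega)(p).
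\end{equation}
As $\sum_{i,j}F_{ij}x_ix_j=0$, the outward flux through $\{|x|=r\}$ is
$$
-\int_{|x|=r}\sum_iW_i\,\frac{x_i}{r}=-\frac1{\omega r^{n-1}}\int_{|x|=r}D+O(r^{n-1}),
$$
which tends to $-D(p)$.

\smallskip
The divergence theorem and (\ref{e:div}) thus give $-D(p)\ge0$, and the lemma follows from (\ref{e:Dp}).
\end{pf}

\begin{pro}\label{p:mass}
Let $(N^n,g)$, $n\ge3$, be closed, connected and locally conformally flat, with $R_g>0$. If $N$ is not simply connected, then $m_N>0$ everywhere.
\end{pro}

\begin{pf}
The function $m_X$ descends to the compact manifold $N$, so it attains its minimum at some $p\in X$. Take a conformal chart centered at $p$.

We may assume that $\nabla\rho(0)=0$. Indeed, for $b\in\R^n$ the M\"obius map
$$
T(x)=\frac{x+|x|^2b}{1+2b\cdot x+|b|^2|x|^2}
$$
satisfies $T(0)=0$, $dT(0)=\mathrm{Id}$ and $|T'(x)|=(1+2b\cdot x+|b|^2|x|^2)^{-1}$. Reparametrizing by $T$ replaces $\rho$ by $|T'|^{(n-2)/2}\,\rho\circ T$, and so subtracts $(n-2)b$ from $\nabla\log\rho(0)$.

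At the origin, Lemma \ref{l:key} and the minimality of $p$ now give
$$
0\ \ge\ \Delta(\rho^2m_X)\ =\ \rho^2\Delta m_X+2\,m_X\,\rho\,\Delta\rho\ \ge\ 2\,m_X\,\rho\,\Delta\rho .
$$
By (\ref{e:conf}), $\Delta\rho=-\frac{n-2}{4(n-1)}R_g\,\rho^{\frac{n+2}{n-2}}<0$. Hence $m_X(p)\ge0$, so that $m_X\ge0$ on $X$. Lemma \ref{l:cover}(ii) yields $m_N>0$.
\end{pf}

\section{Expansion of the functional near a boundary point}

Here $N$ is again the double of $M$. On $\R^n_+=\{x_n\ge0\}$ let
$$
\delta_\lambda(x)=\ov c\,\Big(\frac{\lambda}{(1+\lambda x_n)^2+\lambda^2|x'|^2}\Big)^{\frac{n-2}2},
$$
where $\ov c^{\,q}=2^{n-1}/\omega$, so that $\int_{\R^{n-1}}\delta_\lambda^q=1$. Let $f_\lambda$ be the restriction of $\delta_\lambda^{q-1}$ to $\R^{n-1}$. The function $\delta_\lambda$ is harmonic, vanishes at infinity, and satisfies $-\partial_n\delta_\lambda=Sf_\lambda$ on $\R^{n-1}$. The representation formula for the Neumann problem in a half-space therefore gives
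\begin{equation}\label{e:rep}
2\int_{\R^{n-1}}\Gamma(x-y)f_\lambda(y)\,dy=\frac1S\,\delta_\lambda(x).
\end{equation}

\begin{pro}\label{p:strict}
If $N$ is not simply connected, then $Q<S$.
\end{pro}

\begin{pf}
We may assume that $Q>0$, and then that $R_g>0$ on $N$ by Lemma \ref{l:double}(ii). Fix a chart as in Lemma \ref{l:double}(i). By Proposition \ref{p:mass}, $H_N(0,0)>0$. So there are $\alpha>0$ and a closed ball $K\subset\R^{n-1}$ centered at $0$, inside the chart, such that $H_N\ge\alpha$ on $K\times K$.

Define $f=\rho^{1-q}f_\lambda$ on $K$ and $f=0$ on the rest of $\partial M$. Let $q'=q/(q-1)$. Since $d\sigma_g=\rho^q\,dx'$, we have $\|f\|_{q'}^{q'}=\int_K\delta_\lambda^q\le1$. Our test function is the single layer potential
$$
\varphi(x)=2\int_{\partial M}G_N(x,y)f(y)\,d\sigma_g(y).
$$
It is continuous and $\tau$-invariant, and it is the solution in $H^1(N)$ of $L_g\varphi=2f\,d\sigma_g$. Half of its energy is carried by $M$, so by H\"older's inequality
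\begin{equation}\label{e:dual}
E(\varphi)=\int_{\partial M}f\varphi\,d\sigma_g\le\|\varphi\|_q .
\end{equation}
By (\ref{e:H}),
$$
E(\varphi)=2\iint_{K\times K}\big(\Gamma(x-y)+H_N(x,y)\big)f_\lambda(x)f_\lambda(y)\,dx\,dy .
$$
We estimate the two parts, with constants $c,C>0$ independent of $\lambda\ge1$. By (\ref{e:rep}) and the symmetry in $x$ and $y$,
$$
2\iint_{K\times K}\Gamma(x-y)f_\lambda(x)f_\lambda(y)\,dx\,dy\ \ge\ \frac1S-\frac2S\int_{\R^{n-1}\setminus K}\delta_\lambda^q\ \ge\ \frac1S-\frac{C}{\lambda^{n-1}} .
$$
On the other hand $\int_Kf_\lambda=\lambda^{-\frac{n-2}2}\int_{\lambda K}f_1$, whence
$$
2\iint_{K\times K}H_N(x,y)f_\lambda(x)f_\lambda(y)\,dx\,dy\ \ge\ 2\alpha\Big(\int_Kf_\lambda\Big)^2\ \ge\ \frac{c}{\lambda^{n-2}} .
$$
So $E(\varphi)>1/S$ for large $\lambda$, and (\ref{e:dual}) gives
$$
Q\le\frac{E(\varphi)}{\|\varphi\|_q^2}\le\frac1{E(\varphi)}<S .
$$
\end{pf}

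\section{Proof of Theorems \ref{t:main} and \ref{t:min}}

If $\mu_1\le0$, then $Q=-\infty$ and $(P)$ has no solution, by Lemma \ref{l:nec}. Suppose that $\mu_1>0$. Then $Q$ is finite by Lemma \ref{l:min}, and there are two cases.

If the double $N$ is simply connected, then $M$ is conformal to the unit ball by Lemma \ref{l:double}(iii). On the ball, the constant $\omega^{-1/q}$ solves $(P)$ with $\kappa=S$, and it is a minimizer for $Q=S$ by Lemma \ref{a:trace}.

If $N$ is not simply connected, then $Q<S$ by Proposition \ref{p:strict}. Lemma \ref{l:min} provides a smooth positive minimizer, which solves $(P)$ with $\kappa=Q$. Both theorems are proved. \hfill\rule{2mm}{2mm}

\section{Appendix}

From linear elliptic theory we use the maximum principle, Hopf's lemma, the theorems of Weyl and Harnack, and the basic properties of Green's functions. Namely, when $R_g>0$, the functions $G_N$ and $G_\Omega$ exist, are symmetric, are positive in the interior, are smooth up to the boundary off the diagonal, and are $O(d(x,y)^{2-n})$; moreover $G_\Omega$ increases with $\Omega$. The other quoted results are the following, for $n\ge3$.

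\begin{lem}[Liouville; Kuiper \cite{Ku}]\label{a:conf}
A conformal local diffeomorphism from a connected open subset of $S^n$ into $S^n$ is the restriction of a M\"obius map. Consequently, on a simply connected locally conformally flat manifold without boundary, each conformal chart with connected domain extends to a conformal local diffeomorphism from the whole manifold into $S^n$.
\end{lem}

\begin{lem}[Sharp trace inequality \cite{E0,Be}]\label{a:trace}
For $u\in H^1(\R^n_+)$,
$$
S\,\Big(\int_{\R^{n-1}}|u|^q\Big)^{2/q}\le\int_{\R^n_+}|\nabla u|^2 .
$$
Equivalently, $S\|u\|_q^2\le E(u)$ on the Euclidean unit ball, where equality holds for constants.
\end{lem}

\begin{lem}[Brezis--Lieb \cite{BL}]\label{a:bl}
If $u_k$ is bounded in $L^q$ and converges almost everywhere to $u$, then $\|u_k\|_q^q-\|u_k-u\|_q^q\to\|u\|_q^q$.
\end{lem}

\begin{lem}[Regularity, Cherrier \cite{Ch}]\label{a:reg}
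Let $u\in H^1(M)$, $u\ge0$, $u\not\equiv0$, be a weak solution of $L_gu=0$, $B_gu=\kappa u^{q-1}$ with $\kappa\in\R$. Then $u$ is smooth and positive on $M$, boundary included. (Positivity comes from the strong maximum principle and Hopf's lemma.)
\end{lem}

\end{document}
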